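\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\emb}[2]{\big(\Sc_{#1}^N\hookrightarrow\Sc_{#2}^N\big)}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title{\bf Gelfand numbers of Schatten class embeddings:\\ exact values and the intermediate range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
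We prove two results on the Gelfand numbers $c_n$ of the identity $\Sc_p^N\hookrightarrow\Sc_q^N$ between Schatten classes of real $N\times N$ matrices. For $0<q\le 1$ and $q\le p\le\infty$ we obtain the exact value $c_n=k^{1/q-1/p}$ whenever $N^2-n+1=kN$. This follows from a metric form of Flanders' theorem on matrix spaces of bounded rank. For $2<p<q\le\infty$, the last case in which the order is unknown, the Hinrichs--Michels lower bound is a power of $\delta=(N^2-n+1)/N^2$ and is conjectured to be sharp. For $\delta\ge\exp(-c_{p,q}\sqrt{\log N})$ we prove an upper bound whose exponent is the conjectured one up to a factor $1-O((p-2)^{1/5})$, uniformly in $q$.
\end{abstract}

\section{Introduction and main results}

For $0<p\le\infty$, the Schatten class $\Sc_p^N$ is the space $\R^{N\times N}$ with the (quasi-)norm $\|A\|_p$ given by the $\ell_p$-norm of the singular values of $A$. The Gelfand numbers
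\[
c_n\emb pq=\inf_{\codim E<n}\ \sup_{A\in E\setminus\{0\}}\frac{\|A\|_q}{\|A\|_p},\qquad 1\le n\le N^2,
\]
measure how well the singular values of all matrices in a large subspace can be controlled at once. They govern the optimal recovery of matrices from linear measurements. We write throughout
\[
m:=N^2-n+1\qquad\text{and}\qquad\delta:=m/N^2
\]
for the dimension and the relative dimension of the competing subspaces.

We first recall what is known. After work of Carl and Defant \cite{CD}, Hinrichs and Michels \cite{HM}, and Ch\'avez-Dom\'inguez and Kutzarova \cite{CDK}, the order of these numbers was determined in most regimes by Hinrichs, Prochno, and Vyb\'iral \cite[Theorem A]{HPV}. For $q\le p$ their proof gives
\begin{equation}\label{eq:HPV1}
\Big(\frac m{2N}\Big)^{1/q-1/p}\le c_n\emb pq\le\Big\lceil\frac mN\Big\rceil^{1/q-1/p}.
\end{equation}
In the commutative case $\ell_p^N\hookrightarrow\ell_q^N$, $q\le p$, Pietsch \cite{Pie} and Stesin \cite{Ste} found the exact values. The factor $2$ in \eqref{eq:HPV1} appears because freezing a pair of singular vectors costs both a row and a column.

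Prochno and Strzelecki \cite{PS} and Prochno \cite{Pro} closed the gaps left in \cite{HPV} for $p\le2\le q$. This leaves the case $2<p<q\le\infty$. There, with
\[
\theta:=\frac{1/p-1/q}{1/2-1/q}\in(0,1),
\]
the results of \cite{HM,HPV} give, for $m\ge N^{1+2/q}$,
\begin{equation}\label{eq:HPV2}
\delta^{\theta/2}\lesssim c_n\emb pq\lesssim_q\min\big\{1,N^{1/2-1/p}\delta^{1/2}\big\}.
\end{equation}
The lower bound is conjectured to be sharp, see \cite{HPV} and \cite[Conjecture 1.3]{PS}, and the problem is recorded as open in \cite{Pro}. The upper bound in \eqref{eq:HPV2} is trivial as soon as $\delta\ge N^{2/p-1}$.

Our first result removes the factor $2$ from \eqref{eq:HPV1} when $q\le1$.

\begin{thmalpha}\label{thm:A}
Let $0<q\le1$, $q\le p\le\infty$, and $m\ge N$. Then
\[
\Big\lfloor\frac mN\Big\rfloor^{1/q-1/p}\le c_n\emb pq\le\Big\lceil\frac mN\Big\rceil^{1/q-1/p}.
\]
In particular, $c_{N^2-kN+1}\emb pq=k^{1/q-1/p}$ for all $1\le k\le N$.
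\end{thmalpha}

The reason is that every subspace of dimension $kN$ contains a matrix $A\neq0$ with $\|A\|_1\ge k\|A\|_\infty$. Flanders' theorem \cite{Fla} gives a matrix of rank at least $k$ in such a subspace, but no information on the size of its singular values.

Our second result concerns the open case. It shows that the conjectured exponent is asymptotically correct as $p\downarrow2$, uniformly in $q$.

\begin{thmalpha}\label{thm:B}
There is an absolute constant $C$ with the following property. Let $2<p<q\le\infty$ and assume that $\log N\ge C_{p,q}\log^2(2/\delta)$, where $C_{p,q}$ depends only on $p$ and $q$. Then
\[
\delta^{\theta/2}\le c_n\emb pq\le C\,\delta^{\frac\theta2\left(1-C(p-2)^{1/5}\right)}.
\]
\end{thmalpha}

The lower bound is the known one. The most delicate case of the upper bound is that of $q$ close to $p$, where $\theta$ can be arbitrarily small.

Neither theorem is the complete answer. Theorem \ref{thm:B} is nontrivial only for $p$ near $2$, has a loss in the exponent, and requires $N$ to be quasi-polynomial in $1/\delta$. It does not settle the conjecture for any fixed pair $p<q$. We also do not know whether Theorem \ref{thm:A} holds for $q>1$.

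The proofs use the following ingredients.
\begin{itemize}
\item For Theorem \ref{thm:A} we maximize a weighted sum of singular values and count the non-positive directions of the Hessian. This replaces the linear perturbation argument of \cite{HPV}, which goes back to Friedland and Loewy \cite{FL}. Counts of this kind are familiar from low-rank semidefinite programming \cite{BVB}.
\item For Theorem \ref{thm:B} we construct a unitary $W$ on the Hilbert--Schmidt class such that, roughly, $X$ and $WX$ cannot both have concentrated singular values. Its analysis uses the decomposition of free generators into creation and annihilation parts, as in Haagerup's inequality \cite{Haa}.
\item We combine commuting copies of $W$ along a random linear code and estimate the resulting projection by Stein interpolation. Products of free groups were used to construct highly entangled subspaces by Collins and Youn \cite{CY}; see also \cite{Wang} for related finite-dimensional results.
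\item We pass to finite matrices by the quantitative strong convergence theorem of Chen, Garza-Vargas, and van Handel \cite{CGH}.
\end{itemize}

Section \ref{sec:prelim} develops these tools. Section \ref{sec:qp} contains the proof of Theorem \ref{thm:A}, and Section \ref{sec:pq} that of Theorem \ref{thm:B}.

\section{Preliminaries and mathematical machinery}\label{sec:prelim}

\subsection{Notation}

We write $s_1(A)\ge s_2(A)\ge\dots$ for singular values, $\langle A,B\rangle=\Tr(A^*B)$, and $y_+=\max\{y,0\}$. The norm of a linear map $\Psi$ from $\Sc_u$ to $\Sc_v$ is $\|\Psi\|_{u\to v}$. The letter $C$ denotes absolute constants, which may change from line to line. By H\"older's inequality,
\begin{equation}\label{eq:convex}
t\mapsto\log\|A\|_{1/t}\quad\text{is convex on }[0,\infty)\qquad(A\ne0).
\end{equation}
The approximation number $a_n$ of an operator is its distance to the operators of rank less than $n$. One always has $c_n\le a_n$.

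\subsection{Matrices with large nuclear norm}

We begin with a counting lemma.

\begin{lemma}\label{lem:count}
Let $r,t\in\N$, and let $y_1,\dots,y_r\in\R$ satisfy $y_a\ge a-r$. Then
\[
\sum_{a=1}^r\min\{2t,(y_a)_+\}+\#\{a<b:\ y_a+y_b\ge2t+1\}\le\sum_{a=1}^ry_a+\binom r2 .
\]
\end{lemma}

\begin{proof}
Call a pair $a<b$ heavy if $y_a+y_b\ge2t+1$, and light otherwise. Let $\lambda_a$ be the number of light pairs with first index $a$. Since $\min\{2t,y_+\}=y+(-y)_+-(y-2t)_+$, the claim is
\[
\sum_a\big((-y_a)_+-\lambda_a\big)\le\sum_b(y_b-2t)_+ .
\]
Only indices in $I=\{a:-y_a>\lambda_a\}$ contribute positively on the left. Such an index contributes at most $r-a-\lambda_a$, the number of heavy pairs with first index $a$.

Fix $b$, consider the indices in $I$ that form a heavy pair with second index $b$, and let $a$ be the smallest of them. Any two indices in $I$ form a light pair. Hence the number of these indices is at most $1+\lambda_a<1-y_a\le y_b-2t$. Summing over $b$ proves the claim.
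\end{proof}

\begin{lemma}\label{lem:flanders}
Let $1\le k\le N$. Every subspace $E\subset\R^{N\times N}$ of dimension $kN$ contains a matrix $A$ with $\|A\|_\infty=1$ and $\|A\|_1\ge k$.
\end{lemma}

\begin{proof}
\emph{Step 1. Reduction to generic $E$.} Let $\mathcal M_r$ be the set of matrices whose largest singular value is $1$ and has multiplicity exactly $r$. Consider a point $I_r\oplus D\in\mathcal M_r$ with $D$ diagonal, and the map
\begin{equation}\label{eq:chart}
(K,L,Z,S)\mapsto e^K\big((I_r+S)\oplus(D+Z)\big)e^L .
\end{equation}
Here $S$ is symmetric, $Z$ is arbitrary, and $K,L$ are skew-symmetric. The lower right block of $K$ and both diagonal blocks of $L$ are required to vanish. Since $\|D\|_\infty<1$, the derivative at $0$ is invertible. So \eqref{eq:chart} is a chart of $\R^{N\times N}$, in which $\mathcal M_r=\{S=0\}$. Thus $\mathcal M_r$ is a submanifold of codimension $r(r+1)/2$.

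The subspaces satisfying the conclusion of the lemma form a closed set. By the parametric transversality theorem we may therefore assume that $E$ is transversal to every $\mathcal M_r$.

\smallskip\noindent\emph{Step 2. The first-order condition.} Put $w_j=N-j+\frac12$, and let $A$ maximize the convex function
\[
\phi(X)=\sum_{j=1}^Nw_js_j(X)+\tfrac14\|X\|_2^2
\]
over $\{X\in E:\|X\|_\infty\le1\}$. Then $A\in\mathcal M_r$ for some $r$. If $r\ge k$ we are done, so assume $r<k$ and put $t=N-r$. After orthogonal changes of bases, $A=\diag(s_1,\dots,s_N)=I_r\oplus D$ with non-increasing $s_j\ge0$.

By von Neumann's trace inequality, $B=\diag(w_j)+\frac12A$ is a subgradient of $\phi$ at $A$. Hence $A$ also maximizes $\langle B,\cdot\rangle$ over the same set. By the Hahn--Banach theorem there is a matrix $M$ with
\[
G:=B-M\perp E\qquad\text{and}\qquad\langle M,A\rangle=\|M\|_1 .
\]
The last equality forces $M=\mu\oplus0$ with $\mu$ a positive semidefinite $r\times r$ matrix. Rotating the first $r$ coordinates on both sides does not change $A$. We may thus assume $G=\diag(g_1,\dots,g_N)$ with $g_1\ge\dots\ge g_r$. By the monotonicity of eigenvalues, and because $\langle G,A\rangle=0$,
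\begin{equation}\label{eq:g}
g_a\le N-a+1\quad(a\le r),\qquad g_j=w_j+\tfrac12s_j\quad(j>r),\qquad\sum_{a\le r}g_a=-\sum_{j>r}g_js_j .
\end{equation}

\smallskip\noindent\emph{Step 3. The second-order condition.} Let $X\in E\cap\mathcal M_r$ be close to $A$, with coordinates $(K,L,Z)$ in the chart \eqref{eq:chart}. The singular values of $X$ are those of $I_r\oplus(D+Z)$. So von Neumann's inequality and $\langle G,X\rangle=0$ give
\[
0\ge\phi(X)-\phi(A)\ge\langle G,0\oplus Z\rangle+\tfrac14\|Z\|_2^2-\langle G,X\rangle .
\]
We expand $X$ to second order. The matrices $KA$, $AL$, $K(0\oplus Z)$ and $(0\oplus Z)L$ have zero diagonal, so they are orthogonal to $G$. Up to terms of third order, the right-hand side therefore equals
\begin{align*}
\mathcal Q&=\tfrac14\|Z\|_2^2-\tfrac12\langle G,K^2A+2KAL+AL^2\rangle\\
&=\tfrac14\|Z\|_2^2+\tfrac12\sum_{a<b\le r}(g_a+g_b)K_{ab}^2\\
&\qquad+\tfrac14\sum_{a\le r<j}\Big[(g_a+g_j)(1+s_j)(K_{aj}+L_{aj})^2+(g_a-g_j)(1-s_j)(K_{aj}-L_{aj})^2\Big].
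\end{align*}
Hence $\mathcal Q\le0$ on the tangent space of $E\cap\mathcal M_r$. By transversality this space has dimension $kN-r(r+1)/2$. Counting the non-positive coefficients of $\mathcal Q$, we obtain
\begin{equation}\label{eq:index}
kN-\frac{r(r+1)}2\le\#\{a<b\le r:\ g_a+g_b\le0\}+\sum_{a\le r}\#\{(j,\pm):\ j>r,\ \pm g_j\ge g_a\}.
\end{equation}

\smallskip\noindent\emph{Step 4. Conclusion.} Put $y_a=t+1-g_a$, so that $y_a\ge a-r$ by \eqref{eq:g}. The $i$-th largest of the $2t$ numbers $\pm g_j$, $j>r$, is at most $t+1-i$. Therefore the $a$-th summand in \eqref{eq:index} is at most $\min\{2t,(y_a)_+\}$. Also, $g_a+g_b\le0$ implies $y_a+y_b\ge2t+1$. Lemma \ref{lem:count} and \eqref{eq:g} now give
\[
kN\le r^2+\sum_{a\le r}y_a=rN+r+\sum_{j>r}g_js_j\le rN+r+t\sum_{j>r}s_j .
\]
Since $k-r\ge1$, we have $(k-r)N-r\ge(k-r)t$. Thus $\sum_{j>r}s_j\ge k-r$, that is, $\|A\|_1\ge k$.
\end{proof}

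\subsection{A unitary that spreads singular values}

Let $H$ be a complex Hilbert space. For bounded operators $a,b$ on $H$ we denote by $a\otimes b$ the map $X\mapsto aXb^*$. It acts on every Schatten class over $H$. Adjoints, unitarity and positivity of such maps refer to $\Sc_2(H)$.

Suppose $a_0,a_1$ are unitaries such that $s=a_0^*a_1$ is self-adjoint. Then
\begin{equation}\label{eq:U}
U:=\frac12\sum_{i,j\in\{0,1\}}(-1)^{ij}a_i\otimes a_j=(a_0\otimes a_0)\,\frac{1+s\otimes1+1\otimes s-s\otimes s}2
\end{equation}
is unitary, and $\|U^{\pm1}\|_{u\to u}\le2$ for all $u\ge1$. We call $(a_0,a_1,f)$ a \emph{ping-pong system} if, in addition, $f$ is an orthogonal projection and, with $\bar f=1-f$,
\begin{equation}\label{eq:pp}
a_0fa_0^*+a_1fa_1^*\le f,\qquad a_0^*\bar fa_0+a_1^*\bar fa_1\le\bar f .
\end{equation}
Then $(a_0^*,a_1^*,\bar f)$ is also a ping-pong system, with unitary $U^*$. We refer to this as \emph{time reversal}.

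In the next lemma, $\cN_0$ and $\cN_1$ count how often the singular values of a matrix have been doubled in multiplicity.

\begin{lemma}\label{lem:W}
Let $(a_0,a_1,f)$ be a ping-pong system, $\ell\in\N$, and $W=U^{\ell+1}$. There are self-adjoint operators $\cN_0,\cN_1$ on $\Sc_2(H)$ with spectrum in $\{0,\dots,\ell\}$ and the following properties.
\begin{enumerate}
\item[(i)] $\ell-6\le\cN_0+W^*\cN_1W\le\ell$.
\item[(ii)] For $2\le u\le\infty$, $x,y\in\{0,1\}$ and $\re\zeta=1$, the operator
\[
2^{\zeta\cN_x/2}\,W^{x-y}\,2^{\zeta(1/u-1/2)\cN_y}
\]
is a sum of $(\ell+1)^2$ products $\Psi\Psi'$ with $\|\Psi\|_{\infty\to\infty}\|\Psi'\|_{u\to u}\le128$.
\end{enumerate}
All these operators are linear combinations of maps $a\otimes b$ with $a,b$ in the $*$-algebra generated by the system.
\end{lemma}

\begin{proof}
Put $\Pi_+=f\otimes f$, $\Pi_-=\bar f\otimes\bar f$ and $\Pi_0=1-\Pi_+-\Pi_-$. Since $\bar fa_if=0$, the ranges of $f\otimes1$ and $1\otimes f$ are invariant under $U$. Hence so are the ranges of $\Pi_+$ and $1-\Pi_-$.

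\smallskip\noindent\emph{Step 1. The diagonal blocks of $U$.} By \eqref{eq:pp}, the row $\alpha=(a_0f,\ a_1f)$ is an isometry on $fH\oplus fH$. Both singular values of the matrix $\mathsf H=\frac12((-1)^{ij})_{i,j}$ equal $2^{-1/2}$.

If $X=fXf$, then $UX=\alpha\,(\mathsf H_{ij}X)_{i,j}\,\alpha^*$. So the singular values of $UX$ are those of $X$, repeated twice and multiplied by $2^{-1/2}$. By iteration and duality, for $t\ge0$ and $1\le u\le\infty$,
\begin{equation}\label{eq:create}
\|U^t\Pi_+\|_{u\to u}\le2^{t(1/u-1/2)},\qquad\|\Pi_+U^{-t}\|_{u\to u}\le2^{t(1/2-1/u)}.
\end{equation}
By time reversal, the same bounds hold for $U^{-t}\Pi_-$ and $\Pi_-U^t$, respectively.

If $X=fX\bar f$, then
\[
\Pi_0UX=(UX)\bar f=\alpha\,\mathsf H\begin{pmatrix}Xa_0^*\bar f\\ Xa_1^*\bar f\end{pmatrix}.
\]
The column has operator norm at most $\sqrt2\|X\|_\infty$. By \eqref{eq:pp}, its Hilbert--Schmidt norm is at most $\|X\|_2$. The corner $X=\bar fXf$ is treated by taking adjoints, and $\Pi_0U$ preserves each of the two corners. For $t\ge0$ the invariance noted above gives
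\[
(1-\Pi_+)U^t(1-\Pi_-)=\Pi_0U^t\Pi_0=(\Pi_0U)^t\,\Pi_0 .
\]
Consequently,
\begin{equation}\label{eq:mixed}
\|\Pi_0U^t\Pi_0\|_{2\to2}\le2^{-t/2},\qquad\|(1-\Pi_+)U^t(1-\Pi_-)\|_{\infty\to\infty}\le1 .
\end{equation}

\smallskip\noindent\emph{Step 2. Proof of (i).} The projections $F_t=U^t\Pi_+U^{-t}$ decrease in $t$, and so do the projections $F_t'=U^{-t}\Pi_-U^t$. Define
\[
\cN_1=\sum_{t=1}^\ell F_t,\qquad\cN_0=\sum_{t=1}^\ell F_t' .
\]
Then $\cN_0+W^*\cN_1W=\ell-\sum_{t=1}^\ell M_t$, where $M_t=U^{-t}\Pi_0U^t$. The norm of $\sum_tM_t$ equals that of the block matrix $(M_tM_{t'})_{t,t'}$. By \eqref{eq:mixed} and Schur's test, it is at most $\sum_{j\in\mathbb Z}2^{-|j|/2}<6$.

\smallskip\noindent\emph{Step 3. Proof of (ii).} The spectral projection of $\cN_1$ for the value $j$ is $\Delta_j^1=U^jQ_jU^{-j}$, where
\[
Q_0=1-F_1,\qquad Q_j=\Pi_+-F_1\quad(0<j<\ell),\qquad Q_\ell=\Pi_+ .
\]
Likewise $\Delta_j^0=U^{-j}Q_j'U^j$, with $Q_j'$ obtained by time reversal. By \eqref{eq:create}, $F_t$ and $F_t'$ are contractions on every $\Sc_u$ for $t\ge0$. Hence $Q_j$, $Q_j'$ and $\Delta_j^x$ have norm at most $2$ there.

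We claim that
\begin{equation}\label{eq:offdiag}
\|\Delta_j^xW^{x-y}\Delta_k^y\|_{\infty\to\infty}\le64\cdot2^{(k-j)/2}.
\end{equation}
This is clear if $x=y$. By time reversal it suffices to treat $x=1$, $y=0$. With $t=\ell+1-j-k$,
\[
\Delta_j^1W\Delta_k^0=(U^jQ_j)\,(Q_jU^tQ_k')\,(Q_k'U^k).
\]
By \eqref{eq:create}, the outer factors have norms at most $2\cdot2^{-j/2}$ and $2\cdot2^{k/2}$ on $\Sc_\infty$. For the middle factor there are three cases.
\begin{itemize}
\item If $t\le0$, then $j,k\ge1$, and the factor vanishes because $\Pi_+U^t\Pi_-=0$.
\item If $t=1$, its norm is at most $8$.
\item If $t\ge2$, then $j,k<\ell$, so $Q_j\le1-F_1$ and $Q_k'\le1-F_1'$. The factor then equals $Q_jU(1-\Pi_+)U^{t-2}(1-\Pi_-)UQ_k'$, which has norm at most $16$ by \eqref{eq:mixed}.
\end{itemize}
This proves \eqref{eq:offdiag}.

Next, $\Delta_k^y=\Phi\Phi'$ with $\|\Phi\|_{\infty\to\infty}\|\Phi'\|_{u\to u}\le2\cdot2^{-k/u}$. For $k=0$ take $\Phi=1$. For $k\ge1$ and $y=1$ take $\Phi=U^k\Pi_+$ and $\Phi'=Q_k\Pi_+U^{-k}$, and use \eqref{eq:create}. The case $y=0$ follows by time reversal.

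The operator in (ii) is the sum over $j,k$ of the products $(\Delta_j^xW^{x-y}\Delta_k^y\Phi)\,\Phi'$, with coefficients of modulus $2^{(j-k)/2+k/u}$. The two estimates above finish the proof.
\end{proof}

\subsection{Finite-dimensional models}

Let $G=\mathbb Z*\mathbb Z_2$, with generators $\mathsf z$ and $\mathsf s$, where $\mathsf s^2=e$. Every unitary representation $\pi$ of $G$ gives unitaries
\begin{equation}\label{eq:a01}
a_0=\pi(\mathsf z^2),\qquad a_1=\pi(\mathsf z\mathsf s\mathsf z)
\end{equation}
with $a_0^*a_1$ self-adjoint. For the left regular representation $\lambda$, let $\bar f$ be the projection onto the span of the reduced words that begin with a negative power of $\mathsf z$. Inspection of the first two letters of a word shows that \eqref{eq:pp} holds.

Two unitaries $v_1,v_2$ define a representation of $G$ by
\[
\mathsf z\mapsto\begin{pmatrix}v_1&0\\0&v_2\end{pmatrix},\qquad\mathsf s\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix}.
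\]
If $v_1,v_2$ are the free generators in the regular representation of the free group, this is $\lambda$. Indeed, $\mathsf z$ and $\mathsf s\mathsf z\mathsf s$ freely generate a subgroup of index two. We use the following result \cite[Theorem 1.5]{CGH}.

\begin{proposition}[Chen, Garza-Vargas, van Handel]\label{prop:CGH}
For every $L\in\N$ there is $c>0$ with the following property. Let $O_1,O_2$ be independent Haar distributed orthogonal $M\times M$ matrices, and let $v_1,v_2$ be free Haar unitaries. Let $1/(c\sqrt M)\le\varepsilon\le1$ and put $\kappa=cM\varepsilon^2/\log^2(M\varepsilon^2)$. Then every non-commutative $*$-polynomial $\mathsf P$ of degree at most $L$, with matrix coefficients of dimension at most $e^\kappa$, satisfies
\[
\mathbb P\big[\|\mathsf P(O_1,O_2)\|>(1+\varepsilon)\|\mathsf P(v_1,v_2)\|\big]\le\frac M{c\varepsilon}\,e^{-\kappa}.
\]
\end{proposition}

We need a version for $G^h$ that is uniform in the coefficients. Replacing the tensor factors one at a time by means of exactness is a standard device, compare \cite{CGH}. Let $\Omega_L\subset G$ be the set of words of length at most $L$ in $\mathsf z^{\pm1},\mathsf s$.

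\begin{lemma}\label{lem:model}
Let $L,h,r\in\N$. There is a real orthogonal representation $\pi$ of $G^h$, of dimension $N_0$ with $\log N_0\le C_L\,h(h+\log r)$, such that
\[
\Big\|\sum_{g\in\Omega_L^h}A_g\otimes\pi(g)\Big\|\le2\,\Big\|\sum_{g\in\Omega_L^h}A_g\otimes\lambda(g)\Big\|\qquad\text{for all }A_g\in\C^{r\times r}.
\]
In this lemma $\otimes$ is the usual tensor product.
\end{lemma}

\begin{proof}
\emph{Step 1. Localization.} Let $y=\sum_{g\in\Omega_L}y_g\otimes\lambda(g)$ have arbitrary operator coefficients, and let $y_R$ be its compression to $\ell_2(\Omega_R)$. We show that
\begin{equation}\label{eq:local}
(1-L|\Omega_L|/R)\,\|y\|\le\|y_R\| .
\end{equation}
The Cayley graph of $G$, with edges given by left multiplication, is a tree. Fix an end. Put $\chi_v(w)=R^{-1/2}$ if $v$ is among the first $R$ vertices of the ray from $w$ to this end, and $\chi_v(w)=0$ otherwise. Then $\sum_v\chi_v^2=1$, and $\chi_v$ is supported in $\Omega_Rv$. Since $y$ commutes with right translations, $y'=\sum_v\chi_vy\chi_v$ has norm at most $\|y_R\|$. Moreover,
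\[
1-L/R\le\sum_v\chi_v(w)\chi_v(gw)\le1\qquad(g\in\Omega_L,\ w\in G).
\]
Hence $\|y-y'\|\le(L/R)\sum_g\|y_g\|\le L|\Omega_L|\,\|y\|/R$, which gives \eqref{eq:local}.

\smallskip\noindent\emph{Step 2. Random representations.} Let $\pi=\pi_1\otimes\dots\otimes\pi_h$, where the $\pi_i$ come from independent pairs of Haar orthogonal $M\times M$ matrices. Put $\varepsilon=1/(10h)$ and $R=20L|\Omega_L|h^2$.

Fix coefficients $(A_g)$. Let $x_i$ be the corresponding operator with $\pi_1,\dots,\pi_i$ in the first $i$ factors and $\lambda$ in the others. Compress the last $h-i$ factors of $x_i$ to $\ell_2(\Omega_R)$. By \eqref{eq:local}, this decreases the norm by a factor of at most $e^{\varepsilon}$. Conditionally on $\pi_1,\dots,\pi_{i-1}$, the compression is a polynomial of degree at most $L$ in the $i$-th pair. Its coefficients have dimension at most $D=2r(2M|\Omega_R|)^h$. At free Haar unitaries it is a compression of $x_{i-1}$.

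If $\log D\le\kappa$, Proposition \ref{prop:CGH} therefore gives $\|x_i\|\le e^{2\varepsilon}\|x_{i-1}\|$ for all $i$, outside an event of probability at most $hM(c\varepsilon)^{-1}e^{-\kappa}$. Outside this event, $\|x_h\|\le\frac32\|x_0\|$.

The unit sphere of the norm $(A_g)\mapsto\|x_0\|$ has a $\frac14$-net with at most $9^{2r^2|\Omega_L|^h}$ elements. Take $M=\lceil(re^h)^{C_L}\rceil$ with $C_L$ large. Then the hypotheses of Proposition \ref{prop:CGH} hold, and the union bound over the net is less than $1$. The bound $\frac32$ on the net gives the bound $2$ everywhere. Finally, $N_0=(2M)^h$.
\end{proof}

\section{The case $0<q\le p\le\infty$}\label{sec:qp}

\subsection{The upper bound}

The upper bound in Theorem \ref{thm:A} is the one in \eqref{eq:HPV1}. The matrices supported on $k=\lceil m/N\rceil$ rows form a subspace of dimension at least $m$. They have rank at most $k$, so they satisfy $\|A\|_q\le k^{1/q-1/p}\|A\|_p$.

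\subsection{The lower bound for $q\le1$}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume $q<p$. Let $\codim E<n$ and $k=\lfloor m/N\rfloor$. By Lemma \ref{lem:flanders} there is $A\in E$ with $\|A\|_\infty=1$ and $\|A\|_1\ge k$. So the function in \eqref{eq:convex} has average slope at least $\log k$ on $[0,1]$. Since $1/p\ge0$ and $1/q\ge1$, convexity shows that the same holds on $[1/p,1/q]$. That is, $\|A\|_q\ge k^{1/q-1/p}\|A\|_p$.
\end{proof}

\begin{rmk}
The projection onto $k$ rows shows that Theorem \ref{thm:A} also holds for the approximation numbers. By duality, the Kolmogorov numbers satisfy $d_{N^2-kN+1}\emb\infty u=k^{1/u}$ for $1\le u\le\infty$.
\end{rmk}

\section{The case $2<p<q\le\infty$}\label{sec:pq}

\subsection{The upper bound in the case $2<p<q\le5/2$}

\begin{proposition}\label{prop:main}
Let $2<p<q\le5/2$ and $\log N\ge C_{p,q}\log^2(2/\delta)$. Then
\[
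c_n\emb pq\le a_n\emb pq\le C\,\delta^{\,\theta/2-C(q-2)^{2/5}} .
\]
\end{proposition}

\begin{proof}
Since $a_n\le1$, we may assume that $\delta\le1/8$ and that the exponent is positive. Put
\begin{gather*}
\vartheta=1-\frac2q,\qquad\sigma=\frac\vartheta{1-\vartheta}=\frac{q-2}2\le\frac14,\qquad\ell=\lceil\sigma^{-1/2}\rceil,\qquad\omega=\frac{\sigma\ell}2,\\
d=\lfloor\log_2(1/\delta)\rfloor-2,\qquad h=\lfloor d/\omega\rfloor .
\end{gather*}
Then $\omega\le\sqrt\sigma\le\frac12$, $\ d-\frac12\le\omega h\le d$, and $\sigma h\le2\sqrt\sigma\,d$.

\smallskip\noindent\emph{Step 1. A linear code.} Let $\nu=\omega\ln2+\omega^2$. For a linear map $x=(x_1,\dots,x_h):\F_2^d\to\F_2^h$, let $\mathcal D$ be the family of sets $S\subset\{1,\dots,h\}$ with $\sum_{i\in S}x_i=0$. If $x$ is chosen uniformly at random, each non-empty $S$ belongs to $\mathcal D$ with probability $2^{-d}$. We can thus fix $x$ such that
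\begin{equation}\label{eq:code}
\sum_{S\in\mathcal D}\nu^{|S|}\le1+2^{-d}(1+\nu)^h\le2e^{\omega^2h}.
\end{equation}
From now on we regard the values $x_i(v)$ as the integers $0$ and $1$.

\smallskip\noindent\emph{Step 2. The projection.} Let $\pi$ be a unitary representation of $G^h$ on a space $H$. Through \eqref{eq:a01} and \eqref{eq:U}, the $i$-th factor of $G^h$ defines a unitary $W_i=U_i^{\ell+1}$ on $\Sc_2(H)$. These unitaries commute. Let
\[
JX=2^{-d/2}\Big(\prod_{i=1}^hW_i^{x_i(v)}X\Big)_{v\in\F_2^d},
\]
where the right-hand side is a block column, that is, an operator $H\to H^{2^d}$. Then $J$ is an isometry for the Hilbert--Schmidt norm. So $P_\pi:=JJ^*$ is an orthogonal projection on block columns, and
\begin{equation}\label{eq:P}
(P_\pi X)_v=2^{-d}\sum_{v'}\prod_{i=1}^hW_i^{x_i(v)-x_i(v')}X_{v'} .
\end{equation}
Each product in \eqref{eq:P} is a linear combination of the maps $\pi(g)\otimes\pi(g')$ with $g,g'\in\Omega_L^h$, where $L=3(\ell+1)$. The coefficients are real and do not depend on $\pi$.

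\smallskip\noindent\emph{Step 3. The estimate for ping-pong systems.} Suppose that the $h$ pairs $(a_0,a_1)$ extend to ping-pong systems that generate mutually commuting $*$-algebras. We claim that
\begin{equation}\label{eq:free}
\|P_\pi\|_{p\to q}\le\Theta:=4\cdot2^{-d(\theta/2-C\sigma^{2/5})}.
\end{equation}
Let $\cN_{i,0},\cN_{i,1}$ be the operators of Lemma \ref{lem:W} for the $i$-th system. Let $\cN$ act on the block $X_v$ as $\sum_i\cN_{i,x_i(v)}$. Consider the analytic family
\[
T_z=2^{\zeta\cN/2}\,P_\pi\,2^{-\zeta(1-\theta)\cN/2},\qquad\zeta=\frac{z-\vartheta}{1-\vartheta}.
\]
It is bounded on the strip $0\le\re z\le1$, and $T_\vartheta=P_\pi$. With $u=2/\theta$ we have
\[
\frac1p=\frac{1-\vartheta}2+\frac\vartheta u\qquad\text{and}\qquad\frac1q=\frac{1-\vartheta}2 .
\]
Stein's interpolation theorem for Schatten classes (see \cite[Chapter 2]{Sim}) gives $\|P_\pi\|_{p\to q}\le\Gamma_0^{1-\vartheta}\Gamma_1^\vartheta$, where
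\[
\Gamma_0=\sup_{\re z=0}\|T_z\|_{2\to2},\qquad\Gamma_1=\sup_{\re z=1}\|T_z\|_{u\to\infty}.
\]

\emph{The line $\re z=1$.} Here $\re\zeta=1$. Each block of $T_z$ is $2^{-d}$ times a product of $h$ operators as in Lemma \ref{lem:W}(ii). Expand this product. Operators from different systems commute, so each term has the form $(\prod_i\Psi_i)(\prod_i\Psi_i')$. As $\|\cdot\|_\infty\le\|\cdot\|_u$, such a term has norm at most $128^h$ from $\Sc_u$ to $\Sc_\infty$. We also have $\|X_{v'}\|_u\le\|X\|_u$ and $\|(Y_v)_v\|_\infty\le2^{d/2}\max_v\|Y_v\|_\infty$. Therefore
\[
\Gamma_1\le2^{d/2}\big(128(\ell+1)^2\big)^h,\qquad\text{and so}\qquad\Gamma_1^\vartheta\le\exp\big(Cd\sqrt\sigma\log(1/\sigma)\big).
\]

\emph{The line $\re z=0$.} Here $\re\zeta=-\sigma$, so
\[
\Gamma_0^2\le\big\|J^*2^{-\sigma\cN}J\big\|_{2\to2}\,\big\|J^*2^{(1-\theta)\sigma\cN}J\big\|_{2\to2}.
\]
Let $|\tau|\le\sigma$. Put $Y_{i,0}=\cN_{i,0}-\ell/2$ and $Y_{i,1}=W_i^*\cN_{i,1}W_i-\ell/2$, and define
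\[
\Lambda_i^\pm=\tfrac12\big(2^{\tau Y_{i,0}}\pm2^{\tau Y_{i,1}}\big).
\]
We have $\|Y_{i,0}\|,\|Y_{i,1}\|\le\ell/2$, and $\|Y_{i,0}+Y_{i,1}\|\le6$ by Lemma \ref{lem:W}(i). The inequality $|e^t-1-t|\le t^2$ for $|t|\le1$ yields
\[
\|\Lambda_i^+\|\le1+3\sigma+\omega^2,\qquad\|\Lambda_i^-\|\le\omega\ln2+\omega^2=\nu .
\]
By the orthogonality of characters,
\[
2^{-\tau\ell h/2}J^*2^{\tau\cN}J=2^{-d}\sum_v\prod_{i=1}^h\big(\Lambda_i^++(-1)^{x_i(v)}\Lambda_i^-\big)=\sum_{S\in\mathcal D}\ \prod_{i\notin S}\Lambda_i^+\prod_{i\in S}\Lambda_i^- .
\]
By \eqref{eq:code}, this has norm at most $2e^{(3\sigma+2\omega^2)h}\le2e^{8\sqrt\sigma\,d}$. Applying the bound with $\tau=-\sigma$ and $\tau=(1-\theta)\sigma$, we get
\[
\Gamma_0\le2\cdot2^{-\theta\omega h/2}e^{8\sqrt\sigma\,d}\le4\cdot2^{-\theta d/2}e^{8\sqrt\sigma\,d}.
\]
Since $\vartheta\le\sigma$ and $\sqrt\sigma\log(1/\sigma)\le C\sigma^{2/5}$, the two estimates give \eqref{eq:free}.

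\smallskip\noindent\emph{Step 4. Transfer to finite dimensions.} Let $r_0$ be the least integer with
\[
r_0^{1/p-1/q}\ge2^{2d+(\ell+1)h},
\]
and put $r=2^{d+1}|\Omega_L|^hr_0$. Lemma \ref{lem:model} provides a representation of dimension $N_0$ with $\log N_0\le C_{p,q}'d^2$. Let $\pi$ be any finite multiple of it. The inequality of the lemma remains valid for $\pi$. We show that
\begin{equation}\label{eq:finite}
\|P_\pi\|_{p\to q}\le4\Theta+2^{-d}.
\end{equation}

Let $\|X\|_p\le1$ and write $X=X'+X''$, where $X'$ carries the $r_0$ largest singular values. Then $\|X''\|_q\le r_0^{1/q-1/p}$. By \eqref{eq:P}, $\|P_\pi\|_{q\to q}\le2^{d+(\ell+1)h}$. Hence $\|P_\pi X''\|_q\le2^{-d}$.

Let $V_0$ be the span of the ranges of all blocks $X'_v$ and of their adjoints. Let $V$ be the span of the spaces $\pi(g)V_0$, $g\in\Omega_L^h$. Then $\dim V\le r$, and all blocks of $X'$ and $P_\pi X'$ can be regarded as operators on $V$. Let $\varphi(\lambda(g))$ be the compression of $\pi(g)$ to $V$. By Lemma \ref{lem:model} and Smith's lemma, $\varphi$ has completely bounded norm at most $2$ on the span of $\lambda(\Omega_L^h)$. Wittstock's extension and factorization theorems (see \cite[Chapter 8]{Pau} for all three results) give
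\[
\varphi(\lambda(g))=2\,R_1^*\varrho(\lambda(g))R_2,
\]
where $\varrho$ is a unital $*$-representation of $B(\ell_2(G^h))$ and $R_1,R_2$ are contractions. The projections $f$ of the $h$ factors belong to $B(\ell_2(G^h))$. So Step 3 applies to the representation $\varrho\circ\lambda$.

Put $\widetilde X=(R_2X'_vR_2^*)_v$, so that $\|\widetilde X\|_p\le1$. The coefficients in \eqref{eq:P} do not depend on the representation, and therefore
\[
(P_\pi X')_v=4\,R_1^*\big(P_{\varrho\circ\lambda}\widetilde X\big)_vR_1\qquad\text{for all }v .
\]
Thus $\|P_\pi X'\|_q\le4\Theta$, and \eqref{eq:finite} follows.

\smallskip\noindent\emph{Step 5. The dimension.} If $C_{p,q}$ is large enough, then $N\ge2^dN_0$. Put
\[
n_1=\lfloor N/(2^dN_0)\rfloor,\qquad n_2=\lfloor N/N_0\rfloor,
\]
and let $\pi$ have multiplicity $n_2$. Consider the real block columns whose blocks have range in the first $n_1$ copies of $\R^{N_0}$. They form the space of real $2^dN_0n_1\times N_0n_2$ matrices. This space is invariant under $P_\pi$, and on it $P_\pi$ is a projection of rank
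\[
N_0^2n_1n_2\ge2^{-d-2}N^2\ge m .
\]
View this space as a corner of $\R^{N\times N}$, and let $P$ be the compression to this corner followed by $P_\pi$. Then $\mathrm{id}-P$ has rank at most $N^2-m<n$. Hence $a_n\le\|P\|_{p\to q}\le4\Theta+2^{-d}$. Since $2^{-d}\le8\delta$, the proposition follows.
\end{proof}

\subsection{The upper bound for general $q$}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:B}]
Put $\alpha=1-2/p$, $\vartheta=1-2/q$ and $\varepsilon=\alpha^{1/5}$, so that $\theta=1-\alpha/\vartheta$. We may assume that $\alpha$ is smaller than an absolute constant, since otherwise the claim follows from $c_n\le1$. It suffices to obtain the exponent $\frac\theta2(1-C\varepsilon)$.

\smallskip\noindent\emph{Case 1: $(1+\varepsilon)\alpha\le\vartheta\le\sqrt\alpha$.} If $\vartheta\le2\alpha$, then $\theta\ge\varepsilon/2$ and $\vartheta^{2/5}\le2\varepsilon^2$. If $\vartheta>2\alpha$, then $\theta\ge1/2$ and $\vartheta^{2/5}\le\varepsilon$. In both situations $(q-2)^{2/5}\le C\varepsilon\theta$, and Proposition \ref{prop:main} gives the claim.

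\smallskip\noindent\emph{Case 2: $\vartheta>\sqrt\alpha$.} Define $q_1<q$ by $1-2/q_1=\sqrt\alpha$. The parameter of the pair $(p,q_1)$ is $\theta_1=1-\sqrt\alpha\ge(1-\varepsilon)\theta$. Since $\|A\|_q\le\|A\|_{q_1}$, the claim follows from Case 1 for $q_1$.

\smallskip\noindent\emph{Case 3: $\vartheta<(1+\varepsilon)\alpha$.} Define $q_1>q$ by $1-2/q_1=\vartheta_1:=(1+\varepsilon)\alpha$, and put $t=(\vartheta-\alpha)/(\vartheta_1-\alpha)$. By \eqref{eq:convex}, $\|A\|_q\le\|A\|_p^{1-t}\|A\|_{q_1}^t$. Therefore
\[
c_n\emb pq\le c_n\emb p{q_1}^t .
\]
Case 1 applies to $q_1$, and the parameter $\theta_1$ of $(p,q_1)$ satisfies $t\theta_1=\theta\vartheta/\vartheta_1\ge\theta/(1+\varepsilon)$. This completes the proof.
\end{proof}

\subsection{The lower bound}

For completeness we recall the argument for the known lower bound \cite{HM,PS,Pro}. Let $P_E$ be the orthogonal projection onto a subspace $E$ of dimension at least $m$. Since its trace is at least $m$, there is a matrix unit $e_{ij}$ for which $A=P_Ee_{ij}$ satisfies $A_{ij}=\|A\|_2^2\ge\delta$. Hence $\|A\|_q\ge\sqrt\delta\,\|A\|_2$. By \eqref{eq:convex},
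\[
\|A\|_p\le\|A\|_2^\theta\,\|A\|_q^{1-\theta}\le\delta^{-\theta/2}\|A\|_q .
\]
This finishes the proof of Theorem \ref{thm:B}.

\end{document}
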